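\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\def\qed{\hfill \mbox{\rule{0.5em}{0.5em}}}
\renewcommand{\refname}{Bibliography}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exmpl}[theorem]{Example}
\newenvironment{example}{\begin{exmpl}\upshape}{\end{exmpl}}

\begin{document}

\title{{\bf\Large Berry Esseen Bounds for Zero and Size Bias Couplings,
using Majorants in Place of Smoothing}
\thanks{AMS subject classifications. Primary 60F05, 60C05.}
\thanks{Key words and phrases: Stein's method, bounded couplings,
non-smooth test functions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short, self-contained proofs are given for Goldstein's Berry Esseen
bounds under bounded zero and size bias couplings. They cover the full
class of non-smooth test functions, give smaller constants, and remove
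the smallness conditions on the couplings. The Stein equation is solved
for a majorant of the test function. For size biasing, the increments of
the majorant are dominated by its excess over the test function, and one
pointwise inequality does the work otherwise done by smoothing and
recursion, or by a concentration inequality.
\end{abstract}

\section{Introduction}
\label{introduction}

The two main theorems of Goldstein \cite{G05} bound the distance from a
random variable to the normal when the variable has a bounded coupling to
its zero biased or size biased version. Both are proved here in stronger
form, using only the definitions of the couplings and an elementary bound
on the solution of the Stein equation.

Let $Z$ be standard normal and write $Ng=\E g(Z)$. Stein's method
(\cite{Stein72}, \cite{Stein86}) estimates $\E g(W)-Ng$ through the equation
\begin{equation}
\label{stein}
f'(x)-xf(x)=g(x)-Ng,
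\end{equation}
and so calls for a way to compute $\E Wf(W)$. We consider two. If $Y$ has
mean zero and variance $\sigma^2\in(0,\infty)$, a variable $Y^*$ has the
$Y$-zero biased distribution \cite{GRe} when
\begin{equation}
\label{zero}
\E Yf(Y)=\sigma^2\,\E f'(Y^*)
\end{equation}
for every absolutely continuous $f$ for which the expectations exist; such
a $Y^*$ has a density. If $Y\ge0$ has mean $\mu\in(0,\infty)$, a variable
$Y^s$ has the $Y$-size biased distribution (see \cite{GRi}) when
\begin{equation}
\label{size}
\E Yf(Y)=\mu\,\E f(Y^s)
\end{equation}
for every $f$ for which the expectations exist.

For a bounded function $h$ and $\epsilon\ge0$, let
\[
h^+_\epsilon(x)=\sup_{|y-x|\le\epsilon}h(y)
\quad\mbox{and}\quad
h^-_\epsilon(x)=\inf_{|y-x|\le\epsilon}h(y).
\]
For $\epsilon>0$ these are Borel functions, since $\{h^+_\epsilon>c\}$ and
$\{h^-_\epsilon<c\}$ are unions of intervals of length $2\epsilon$.
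Throughout, $\mathcal H$ is any class of Borel functions such that, for
some constant $a$, every $h\in\mathcal H$ satisfies
\begin{equation}
\label{class}
|h|\le1\quad\mbox{and}\quad
Nh^+_\epsilon-Nh^-_\epsilon\le a\epsilon\quad\mbox{for all $\epsilon>0$.}
\end{equation}
With $W=(Y-\E Y)/\sigma$, the distance to be bounded is
\[
\delta=\sup_{h\in\mathcal H}|\E h(W)-Nh|.
\]
One may take $a=\sqrt{2/\pi}$ for indicators of half lines, and
$a=2\sqrt{2/\pi}$ for indicators of intervals. The classes in \cite{G05},
which come from \cite{RR}, satisfy (\ref{class}) and are also closed under
affine changes of variable and under $h\mapsto h^\pm_\epsilon$. We do not
need these closure properties.

\begin{theorem}
\label{zero-theorem}
Let $Y$ have mean zero and variance $\sigma^2\in(0,\infty)$, and let it be
coupled to a $Y$-zero biased variable $Y^*$ so that $|Y^*-Y|\le2B$. Then,
with $A=2B/\sigma$,
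\begin{equation}
\label{zero-bound}
\delta\le(a+6.6)A.
\end{equation}
In particular, $\delta\le7.4A$ for half lines and $\delta\le8.2A$ for
intervals.
\end{theorem}

This contains Theorem 1.1 of \cite{G05}, which gives
$\delta\le A(37+12A+112a)$ under the extra condition $B\le\sigma/24$.

\begin{theorem}
\label{size-theorem}
Let $Y\ge0$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and let
it be coupled to a $Y$-size biased variable $Y^s$ so that $|Y^s-Y|\le B$.
Then, with $A=B/\sigma$ and $\Delta=\sqrt{\Var(\E(Y^s-Y|Y))}$,
\begin{equation}
\label{size-bound}
\delta\le(2a+3.3)\frac{\mu}{\sigma}A^2+\frac{4\mu\Delta}{\sigma^2}.
\end{equation}
The factor $2a+3.3$ is at most $4.9$ for half lines and $6.5$ for intervals.
\end{theorem}

This contains Theorem 1.2 of \cite{G05}, which gives
\[
\delta\le\frac{aA}{2}+\frac{\mu}{\sigma}\left((19+56a)A^2+4A^3\right)
+\frac{23\mu\Delta}{\sigma^2}
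\]
under the extra condition $B\le\sigma^{3/2}/\sqrt{6\mu}$.

The proofs in \cite{G05} convolve $h$ with a normal density, estimate
$f''$, and return to $h$ by a smoothing inequality from \cite{RR}. The
result is an inequality with $\delta$ on both sides, which is solved after
tuning the smoothing parameter. None of these steps occurs below. The
later simplifications known to us concern half lines only.

For zero biasing, Chen, Goldstein and Shao (\cite{CGS}, Theorem 5.1; see
also \cite{Ross}) bound the Kolmogorov distance by shifting the half line
and comparing $Y^*/\sigma$, rather than $W$, with the normal. Our proof of
Theorem \ref{zero-theorem} takes this idea from them, and for half lines
it is their argument. What we add is that the shift may be replaced by the
majorant $h^+_A$, and the properties of the half line solution of
(\ref{stein}) by a one line estimate valid for any bounded $g$. The whole
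class $\mathcal H$ is then handled in a single display.

For size biasing, Kolmogorov bounds appear in Theorem 5.6 of \cite{CGS}
and in the framework of Chen and R\"ollin \cite{CR}. As explained in
\cite{CR}, the difficulty is to control the probability that $W$ lies near
the jump of $h$, and this is done either by recursion or by a
concentration inequality. Goldstein and Zhang \cite{GZ} give a short proof
of the second kind under the additional assumption $Y^s\ge Y$. Goldstein
\cite{G22} extends the shifting argument to more general couplings, but
his error term is conditioned on a point between $Y$ and $Y^s$, whereas
$\Delta$ is conditioned on $Y$.

The new ingredient here is Lemma \ref{majorant}. It supplies a majorant
$g$ of $h$ whose increments are at most a prescribed multiple of $g-h$.
The error caused by the jumps of $h$ is then absorbed before expectations
are taken, and the probability that $W$ lies near a jump is never
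estimated. The majorant is a geometric series in the iterates of the
maximal operator $h\mapsto h^+_A$, a device familiar in harmonic analysis
from the work of Rubio de Francia \cite{RdF}. We have not seen it used in
Stein's method.

Section \ref{applications} gives two applications, and the proofs, which
do not depend on them, are in Section \ref{proofs}.

\section{Zero and Size Biasing: Permutations and Patterns}
\label{applications}

Since the hypotheses have only been weakened, the couplings constructed in
\cite{G05} may be used as they stand. We record one of each kind, assuming
$\sigma^2=\Var(Y)>0$.

\begin{example} ({\em Uniform permutations.})
Let $n\ge3$, let the array $\{a_{ij}\}_{i,j=1}^n$ have zero row sums and
$|a_{ij}|\le C$, and let $Y=\sum_i a_{i,\pi(i)}$ for a uniform permutation
$\pi$. Section 2.1 of \cite{G05} provides a coupling with $|Y^*-Y|\le8C$.
Hence $\delta\le8(a+6.6)C/\sigma$, whatever the size of $C/\sigma$.
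\end{example}

\begin{example} ({\em Patterns in a sliding window.})
Let $C_1,\ldots,C_n$ be i.i.d., indexed modulo $n$, let $m\le n$, and let
$Y=\sum_i X(C_i,\ldots,C_{i+m-1})$ for a function $X$ with values in
$[0,1]$. Section 3 of \cite{G05} provides a coupling with $B=2m-1$ and
$\Delta\le B\sqrt{(6m-5)/n}$. Hence
\[
\delta\le(2a+3.3)\frac{(2m-1)^2\mu}{\sigma^3}
+\frac{4(2m-1)\mu}{\sigma^2}\sqrt{\frac{6m-5}{n}}.
\]
Forcing a pattern into one window may destroy occurrences in overlapping
windows, so here $Y^s-Y$ can take both signs.
\end{example}

\section{Proofs of Theorems 1.1 and 1.2}
\label{proofs}

Condition (\ref{class}) is unchanged when $h$ is replaced by $-h$. It is
therefore enough to fix $h$ satisfying (\ref{class}) and bound
$\E h(W)-Nh$ from above. We will use that $\E|W|\le1$ and
$Nh^+_\epsilon-Nh\le a\epsilon$. The following lemma is classical
\cite{Stein86}, and its proof is included for completeness.

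\begin{lemma}
\label{solution}
For Borel $g$ with $|g|\le1$, there is a bounded Lipschitz function $f$,
with a version $f'$ of its derivative, such that (\ref{stein}) holds
everywhere and
\begin{equation}
\label{factors}
|f'(x)|\le4,\qquad |xf(x)-yf(y)|\le(4|x|+2.6)|x-y|
\qquad\mbox{for all $x,y$.}
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
The function $f(x)=e^{x^2/2}\int_{-\infty}^x(g(u)-Ng)e^{-u^2/2}du$ is
locally absolutely continuous and satisfies (\ref{stein}) almost
everywhere; define $f'$ everywhere by (\ref{stein}). The integral over the
whole line vanishes, so we may integrate over the tail lying away from the
origin, which gives
\[
|f(x)|\le2\int_0^\infty e^{-|x|s-s^2/2}ds\le\min(\sqrt{2\pi},\,2/|x|).
\]
Thus $|f|\le2.6$, and $|f'|\le4$ by (\ref{stein}). Finally, write
$xf(x)-yf(y)=x(f(x)-f(y))+(x-y)f(y)$. \qed

\subsection{Proof of Theorem 1.1 (zero biasing)}
\label{proof-zero}

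Let $W^*=Y^*/\sigma$, and let $f$ solve (\ref{stein}) for $g=h^+_A$. Since
$|W^*-W|\le A$, we have $h(W)\le g(W^*)$. Hence, by (\ref{stein}),
(\ref{zero}) and (\ref{factors}) in turn,
\[
\E h(W)-Ng\le\E[f'(W^*)-W^*f(W^*)]=\E[Wf(W)-W^*f(W^*)]\le6.6A.
\]
Adding $Ng-Nh\le aA$ gives (\ref{zero-bound}). \qed

\subsection{Proof of Theorem 1.2 (size biasing)}
\label{proof-size}

The size bias identity carries a random weight which may be negative, so
we need a majorant whose increments are controlled in both directions.

\begin{lemma}
\label{majorant}
For $A,\kappa>0$ there is a Borel function $g$ with $|g|\le1$ and
$Ng-Nh\le a(1+\kappa)A$ such that
\begin{equation}
\label{absorb}
\kappa\,|g(y)-g(x)|\le g(x)-h(x)\quad\mbox{whenever $|y-x|\le A$.}
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
With $q=\kappa/(1+\kappa)$, let
\[
g=\sum_{k\ge1}(1-q)q^{k-1}h^+_{kA}.
\]
The weights form a geometric distribution with mean $1+\kappa$, so
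$-1\le h\le g\le1$ and $Ng-Nh\le a(1+\kappa)A$. When $|y-x|\le A$,
\[
h^+_{(k-1)A}(x)\le h^+_{kA}(y)\le h^+_{(k+1)A}(x).
\]
Summing against the weights, and using $h^+_A\ge h$ on the right, we obtain
\[
(1-q)h(x)+qg(x)\le g(y)\le\frac{g(x)-(1-q)h(x)}{q}.
\]
That is, $g(y)-g(x)$ lies between $-(1-q)$ and $(1-q)/q$ times
$g(x)-h(x)$. As $1-q\le(1-q)/q=1/\kappa$, this proves (\ref{absorb}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{size-theorem}:}
Let $U$ be uniform on $[0,1]$ and independent of $(Y,Y^s)$, and set
\[
V=\frac{Y^s-Y}{\sigma},\qquad W'=W+UV,\qquad
T=\frac{\mu}{\sigma}V,\qquad \kappa=\frac{\mu}{\sigma}A,
\]
so that $|W'-W|\le UA$ and $|T|\le\kappa$. For Lipschitz $f$,
(\ref{size}) gives
\begin{equation}
\label{identity}
\E Wf(W)=\frac{\mu}{\sigma}\E[f(W+V)-f(W)]=\E Tf'(W').
\end{equation}
Taking $f(x)=x$ shows that $\E T=1$. Hence $\kappa\ge1$, and by the Cauchy
Schwarz inequality $\E|1-\E(T|W)|\le\mu\Delta/\sigma^2$.

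Now take $g$ from Lemma \ref{majorant}, and let $f$ solve (\ref{stein})
for this $g$. By (\ref{absorb}), whatever the sign of $T$,
\begin{equation}
\label{pointwise}
h(W)\le(1-T)g(W)+Tg(W').
\end{equation}
Subtracting $Ng$ and using (\ref{stein}), (\ref{identity}) and
(\ref{factors}) in turn,
\begin{align*}
\E h(W)-Ng
&\le\E\big[(1-T)\big(f'(W)-Wf(W)\big)+T\big(f'(W')-W'f(W')\big)\big]\\
&=\E\big[(1-T)f'(W)\big]+\E\big[T\big(Wf(W)-W'f(W')\big)\big]\\
&\le4\,\E|1-\E(T|W)|+\kappa A\,\E\big[U(4|W|+2.6)\big]\\
&\le4\mu\Delta/\sigma^2+3.3\kappa A.
\end{align*}
Adding $Ng-Nh\le a(1+\kappa)A\le2a\kappa A$ gives (\ref{size-bound}). \qed

\section{Remarks}

Size biasing enters Section \ref{proof-size} only through
(\ref{identity}). For any $W$ with mean zero and variance one which
satisfies $\E Wf(W)=\E Tf'(W')$ for all $f$ as in Lemma \ref{solution},
with $|T|\le\kappa$ and $|W'-W|\le A$, the same lines, without the factor
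$U$, give
\[
\delta\le\big(a(1+\kappa)+6.6\kappa\big)A+4\,\E|1-\E(T|W)|.
\]
This covers the bounded Stein couplings of \cite{CR}, where identities of
this form are discussed. For $T=1$ it reads $\delta\le(2a+6.6)A$, so that
one argument suffices for both theorems of \cite{G05}.

The constants in Lemma \ref{solution} were chosen to keep its proof short.
When $0\le g\le1$ one has the known bounds $|f|\le\sqrt{2\pi}/4$ and
$|f'|\le1$. To see them, let $\phi$ and $\Phi$ be the normal density and
distribution function, $\bar\Phi=1-\Phi$, $I_-=\int_{-\infty}^xg\phi$ and
$I_+=\int_x^\infty g\phi$. Then
\[
f=\frac{\bar\Phi I_--\Phi I_+}{\phi}
\quad\mbox{and}\quad
g-f'=\Big(1-\frac{x\bar\Phi}{\phi}\Big)I_-
+\Big(1+\frac{x\Phi}{\phi}\Big)I_+.
\]
The first formula gives $|f|\le\Phi\bar\Phi/\phi$, and inscribing a disc
in a square shows that $4\Phi\bar\Phi=1-P(|Z|\le|x|)^2\le e^{-x^2/2}$. In
the second both coefficients are non-negative, so $g-f'$ lies between its
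values for $g\equiv0$ and $g\equiv1$, which are $0$ and $1$.

Indicators of half lines satisfy $Nh^+_\epsilon-Nh\le\epsilon/\sqrt{2\pi}$,
and are closed under $h\mapsto1-h$, so upper bounds again suffice. With
these values, Section \ref{proof-zero} returns the bound $2.03A$ of
\cite{CGS}, and Section \ref{proof-size} yields
\[
\sup_z|P(W\le z)-\Phi(z)|
\le0.4A+1.22\frac{\mu}{\sigma}A^2+\frac{\mu\Delta}{\sigma^2}
\]
for every bounded size bias coupling. The bound of \cite{GZ}, which
requires $Y^s\ge Y$, has the same form, with $1$ and $0.82$ in place of
$0.4$ and $1.22$.

\end{document}
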